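\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Non-positive planar trivalent graphs]{A short proof of the
enumeration of non-positive planar trivalent graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Westbury's theorem that irreducible triangular
diagrams are in bijection with words in the weights of the seven
dimensional representation of $G_2$. Five rewriting rules reduce every
word to the empty word, and each rule removes an edge, a triangle or two
triangles from the dual of the diagram. The only outside result used is
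Euler's formula.
\end{abstract}
\maketitle

\section{Introduction}
Our purpose is to simplify the enumeration of trivalent graphs in a disc
which have a given number of boundary points and in which every internal
face has at least six sides. Such graphs are called non-positive.

Kuperberg \cite{Ku} showed that these graphs form a basis for the
invariant tensors of the seven dimensional representation of $G_2$, and
that they are equinumerous with certain closed lattice walks. Westbury
\cite{W} gave a bijection. He obtained it from a stronger theorem, which
matches all words in the seven steps with the irreducible triangular
diagrams. This is the theorem proved here.

The proof in \cite{W} classifies the diagrams of length one, introduces a
second type of edge, and assembles a diagram from seven triangles and
sixteen diamonds. It then needs the lines of this assembly to be minimal
cut paths. It also needs each diamond to have only one filling, and for
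this it appeals to \cite[Lemma 6.5]{Ku}. We keep the same map from
diagrams to words but use none of these steps. We grade the dual
triangulation by distance from a base vertex. A level edge of the boundary
then has a triangle beneath it, and a peak of the boundary is a vertex of
degree one or two. Either can be removed, and the word records what has
been removed. So the number of diagrams with a given word does not change
when the word is rewritten, and for the empty word this number is one.
This proves injectivity and surjectivity together.

Several ingredients come from earlier work. Minimal cut paths are due to
Kuperberg. Khovanov and Kuperberg \cite{KK} used them to read a word from
an $A_2$ diagram, and they recovered the diagram by local rewriting rules.
Distances in the dual triangulation are used for $A_2$ in
\cite[\S5]{FKK}. Proposition \ref{heights} is the planar case of a known
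property of bridged graphs and systolic complexes \cite{Ch,JS}. We prove
it directly, by the curvature count of \cite[Chapter V]{LS} and the
removal of one vertex, as in \cite{AF}. Our splitting of a level step into
two steps resembles the description of these walks by hesitating tableaux
in \cite{BTWZ}. What this paper contributes is the set of rules in
Section \ref{walks} and the induction based on them.

\section{Lattice walks}\label{walks}
A \emph{weight} is an element $(a,b)$ of $\mathbb Z^2$. It is
\emph{dominant} if $a,b\ge0$. We name the weights of the seven dimensional
representation as up, down and level steps:
\begin{gather*}
U_0=(1,0),\qquad U_1=(-1,1),\qquad D_0=(-1,0),\qquad D_1=(1,-1),\\
L_{00}=(0,0),\qquad L_{01}=(-2,1),\qquad L_{10}=(2,-1).
\end{gather*}
Let $S$ be the set of these steps. Note that $L_{xy}=D_x+U_y$ and that
there is no letter $L_{11}$. We write $\bar x=1-x$.

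\begin{defn}
A \emph{lattice walk} of length $n$ is a sequence
$\lambda_0,\dots,\lambda_n$ of dominant weights whose successive
differences lie in $S$, and in which the step $L_{00}$ is never taken at a
weight $(0,b)$.
\end{defn}

We rewrite words in $S$ by the following rules. The first three may be
applied anywhere in a word.
\[
\begin{array}{lll}
\text{(R1)}& L_{xy}\to D_xU_y,\\
\text{(R2)}& U_0D_0\to\varnothing,\\
\text{(R3)}& U_xD_y\to L_{\bar x\bar y}&\text{if }(x,y)\ne(0,0),\\
\text{(R4)}& \text{initial }D_0\to\varnothing,&\text{final }U_0\to\varnothing,\\
\text{(R5)}& \text{initial }D_1\to U_0,&\text{final }U_1\to D_0.
\end{array}
\]

\begin{lemma}\label{reduce}
Every word in $S$ can be rewritten to the empty word.
\end{lemma}
\begin{proof}
Remove all level letters by (R1), and from then on follow each use of (R3)
by (R1). The combined rule is $U_xD_y\to D_{\bar x}U_{\bar y}$. Consider
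the length of the word plus the sum of its subscripts. Rules (R2), (R4)
and (R5) lower this number. The combined rule does not raise it, and
lowers the number of pairs in which a $U$ precedes a $D$. So the process
stops. The resulting word has no factor $UD$, no initial $D$ and no final
$U$, so it is empty.
\end{proof}

\begin{example}\label{hexagon}
With some steps taken together,
\begin{align*}
U_0U_1L_{10}L_{01}D_1D_0&\to U_0U_1D_1U_0D_0U_1D_1D_0
\to U_0U_1D_1U_1D_1D_0\\
&\to U_0L_{00}L_{00}D_0\to U_0D_0U_0D_0U_0D_0\to\varnothing.
\end{align*}
\end{example}

\section{Diagrams}
We recall the definitions from \cite{Ku,W} and translate them to the dual
graph. Diagrams and paths are considered up to isotopy.

\begin{defn}
A \emph{diagram} is a graph embedded in a disc, with a univalent vertex at
each of a finite set of marked boundary points and with all other vertices
trivalent. Its \emph{regions} are the components of the complement of the
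graph. It is \emph{non-positive} if each region which does not meet the
boundary circle has at least six sides.
\end{defn}

Every component of a non-positive diagram reaches the boundary, since
otherwise Euler's formula, applied to an innermost closed component, gives
a region with fewer than six sides. So the dual $K$, which has a vertex
for each region, is a connected plane graph whose bounded faces are
triangles. The word \emph{triangle} will always mean such a face. The
graph $K$ may have cut vertices, and edges which lie in no triangle. The
\emph{boundary} of $K$ is the closed walk around its unbounded face. It
has one step for each marked point, and one \emph{outer corner} for each
arc between consecutive marked points. A vertex with no outer corner is
\emph{interior}.

Planar duality thus identifies non-positive diagrams with connected plane
graphs in which bounded faces are triangles and interior vertices have
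degree at least six. We call such a graph, with a chosen outer corner $A$,
a \emph{complex}. The empty diagram corresponds to a single vertex. We use
the same letter for an unmarked boundary point, its corner and its vertex.

The \emph{link} of a vertex $q$ has a vertex for each edge at $q$, which
we name by its other end, and an edge for each corner of a triangle at
$q$. It is a cycle if $q$ is interior and a disjoint union of paths
otherwise. In particular, no link in a complex contains a cycle of length
less than six.

The \emph{height} $h(v)$ of a vertex is its distance from $A$ in $K$. If
$p$ and $v$ are adjacent and $h(v)=h(p)+1$, then $p$ is a \emph{parent} of
$v$ and $v$ is a \emph{child} of $p$. An edge whose ends have the same
height is \emph{level}.

\begin{prop}\label{heights}
A complex has no loops or multiple edges, and:
\begin{enumerate}
\item[(a)] each vertex other than $A$ has either one parent, or two
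parents which form a triangle with it;
\item[(b)] each level edge lies in exactly one triangle whose third vertex
is lower. We call this its \emph{lower triangle}.
\end{enumerate}
\end{prop}
\begin{proof}
We use induction on the number of edges, and may assume that there is at
least one. Let the vertex $v$ have $t_v$ corners in triangles and $c_v$
outer corners, so that its degree is $t_v+c_v$. Euler's formula gives
\[ \sum_v(6-t_v-3c_v)=\sum_v(6-3\deg v+2t_v)=6. \]
The term for $A$ is at most $3$, and the term for an interior vertex is at
most $0$. So some $v\ne A$ has $c_v=1$ and $t_v\le2$. There is no loop at
$v$: as $\deg v\le3$, a loop would be the whole boundary of a face, but
bounded faces have three sides and the unbounded face meets $A$.

The neighbours of $v$, in order, form a walk of length $t_v\le2$. Hence
deleting $v$ leaves a complex $K'$ and changes no other height. The
proposition holds for $K'$ by induction. If $t_v\le1$ then $v$ is joined
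to one vertex, or to both ends of one edge, and the proposition follows at
once for $K$.

Suppose that $t_v=2$ and that the neighbours are $p,q,r$ in order. The
link of $q$ in $K$ contains the path $p,v,r$, so
\begin{equation}\label{far}
\text{$p$ and $r$ are at distance at least $4$ in the link of $q$ in $K'$.}
\end{equation}
In particular $p\ne r$, so $K$ has no multiple edges. By (a) and (b) for
$K'$, two parents of $q$ are adjacent in this link, and each level
neighbour of $q$ is adjacent in it to a parent. So neighbours of $q$ which
are not children are within distance $3$ of each other. By \eqref{far} we
may therefore assume that $r$ is a child of $q$.

If $h(p)\ge h(q)$ then $h(v)=h(q)+1$. The parents of $v$ are $q$ and
possibly $p$, and $v$ has no child. Each level edge at $v$ lies in just
one triangle, and its third vertex is $q$. So (a) and (b) hold.

If $h(p)<h(q)$ then $h(v)=h(q)$. The only parent of $v$ is $p$, and the
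level edge $vq$ has lower triangle $vqp$. The vertex $r$ gains the parent
$v$, which forms a triangle with $q$ and $r$. It has no third parent $q'$,
for in the link of $q$ in $K'$ the vertex $q'$ would be adjacent to $r$
and within distance $2$ of $p$, contrary to \eqref{far}.
\end{proof}

Suppose that $v$ has two parents $p,q$, and let $pqg$ be the lower
triangle of $pq$. We call the union of $pqv$ and $pqg$ the \emph{rhombus}
of $v$, and we call $g$ its \emph{foot}.

\begin{defn}
A \emph{cut path} moves between the regions of a diagram by \emph{short
steps}, which cross an edge, and \emph{long steps}, which run along an
edge from the region at one end to the region at the other. Its weight is
$(a,b)$ if it has $a$ short steps and $b$ long steps. It is \emph{minimal}
if, among cut paths with the same ends, it has the least value of $a+2b$
and, subject to this, the least value of $a$.
\end{defn}

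This order refines the dominance order used in \cite{Ku}. In the arXiv
version of \cite{W} the two coordinates appear in both orders, and the
tie is printed as being broken by the least $b$. Read literally, that
would prevent minimal paths from having long steps. The order above is
the one required by the seven diagrams of length one drawn there.

In $K$, a short step follows an edge, and a long step joins the opposite
vertices of two triangles with a common side. These steps raise the height
by at most $1$ and $2$ respectively. Call a step \emph{rising} if equality
holds. The rising steps into $v$ are the short steps from its parents and,
if it has two parents, the long step from the foot of its rhombus. A cut
path from $A$ to $v$ has $a+2b\ge h(v)$, with equality exactly when all
its steps rise. So the minimal ones are the rising paths with the greatest
number of long steps. Denote this number by $b(v)$. The weight of these
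paths is
\[ \lambda(v)=\bigl(h(v)-2b(v),\,b(v)\bigr). \]
If $p$ is a parent of $v$, give the edge $pv$ the \emph{label}
$b(v)-b(p)$.

\begin{lemma}\label{labels}
In a complex every label is $0$ or $1$, and:
\begin{enumerate}
\item[(a)] if $p$ is the only parent of $v$, then $pv$ has label $0$;
\item[(b)] if $v$ has a rhombus with foot $g$, then $b(v)=b(g)+1$, so the
labels of $gp$ and $pv$ have sum $1$ for each parent $p$;
\item[(c)] the minimal paths from $A$ are the rising paths with no short
step of label $1$;
\item[(d)] no lower triangle has two edges of label $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a) there is only one rising step into $v$. In (b), with parents $p$
and $q$, we have $b(v)=\max\{b(p),b(q),b(g)+1\}$. By induction on height,
$b(p)$ and $b(q)$ lie in $\{b(g),b(g)+1\}$. This proves (b) and shows that
every label is $0$ or $1$. It follows that on any rising path from $A$ to
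$v$, the long steps and the short steps of label $1$ together number
$b(v)$. This gives (c).

For (d), take a counterexample $pqg$ whose lowest vertex $g$ has least
height. By (a), $p$ has a second parent $p'$. Let $f$ be the foot of its
rhombus. By (b), $fg$ has label $0$. Define $q'$ and $f'$ from $q$ in the
same way. If $f\ne f'$ then these are the two parents of $g$, and by (b)
the lower triangle of $ff'$ is a lower counterexample. If $f=f'$ then
$p,p',f,q',q,p$ is a closed walk of length five in the link of $g$. As its
length is odd it contains a cycle, which is impossible.
\end{proof}

For an edge traversed from $u$ to $v$ we now have
\begin{equation}\label{letters}
\lambda(v)-\lambda(u)=
\begin{cases}
U_x&\text{if the edge goes up and has label $x$,}\\
D_x&\text{if the edge goes down and has label $x$,}\\
L_{xy}&\text{if the edge is level.}
\end{cases}
\end{equation}
In the last case $x$ and $y$ are the labels of $gu$ and $gv$ in the lower
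triangle $uvg$.

\begin{defn}
A \emph{triangular diagram} is a non-positive diagram with unmarked
boundary points $A,X,Y$, in clockwise order, such that the arcs $AX$ and
$AY$ are minimal cut paths. These arcs are the left and right
\emph{sides}. The arc $XY$ is the \emph{top}, and the number of marked
points on it is the \emph{length}. The diagram is \emph{reducible} if
there are minimal cut paths from $A$ to $X$ and from $A$ to $Y$, through a
common point $B$ off the graph, whose parts after $B$ cut out a triangular
diagram $BXY$ which is a proper subdiagram. Otherwise it is
\emph{irreducible}.
\end{defn}

When a side runs along an edge of the diagram we draw the boundary circle
just outside that edge, as in the figures of \cite{W}. So the boundary of
$K$ follows the side, except that it passes around each long step from $g$
to $v$ by two edges $gz,zv$ of the rhombus. The vertex $z$ has degree
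three and is not a vertex of the side. No minimal path from $A$ passes
through $z$, since it would have to use both $gz$ and $zv$, one of which
has label $1$.

\begin{lemma}\label{irreducible}
A triangular diagram is irreducible if and only if its sides are the only
minimal paths from $A$ to $X$ and from $A$ to $Y$, and have no common
vertex except $A$.
\end{lemma}
\begin{proof}
If these conditions hold then the two paths in the definition are the
sides and $B$ lies in the region of $A$, so the diagram cut out is the
whole diagram. Conversely, take any minimal paths from $A$ to $X$ and from
$A$ to $Y$, and let $B$ be their highest common vertex. Distinct rhombi
have no common triangle, so rising steps do not cross. Hence the parts of
the paths after $B$, which are again minimal, cut out a triangular diagram
$BXY$. If the given diagram is irreducible then this is all of it, so
$B=A$ and the two paths are the sides.
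\end{proof}

\section{Bijections}
Let $X=X_0,X_1,\dots,X_n=Y$ be the vertices of $K$ met along the top of a
triangular diagram. The \emph{word} of the diagram has $i$-th letter
$\lambda(X_i)-\lambda(X_{i-1})$. By \eqref{letters} it is a word in $S$.

\begin{theorem}[Westbury]\label{main}
For every $n\ge0$, taking the word is a bijection from the irreducible
triangular diagrams of length $n$ to the words in $S$ of length $n$.
\end{theorem}

Let $T(w)$ be the set of irreducible triangular diagrams with word $w$. We
have to show that it has exactly one element.

\begin{prop}\label{step}
If one of the rules \textup{(R1)--(R5)} takes $w$ to $w'$, then there is a
bijection between $T(w)$ and $T(w')$.
\end{prop}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1.1,every node/.style={font=\small,inner sep=2pt}]
\begin{scope}
\node (g) at (0,0) {$g$};
\node (p) at (-.7,1.1) {$p$};
\node (q) at (.7,1.1) {$q$};
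\draw (g)--node[below left]{$x$}(p);
\draw (g)--node[below right]{$y$}(q);
\draw[dashed] (p)--(q);
\node at (0,-.6) {(R1)};
\end{scope}
\begin{scope}[xshift=2.1cm]
\node (p) at (0,0) {$p$};
\node (v) at (0,1.1) {$v$};
\draw[dashed] (p)--node[right]{$0$}(v);
\node at (0,-.6) {(R2)};
\end{scope}
\begin{scope}[xshift=4.2cm]
\node (g) at (0,0) {$g$};
\node (p) at (-.7,1.1) {$p$};
\node (q) at (.7,1.1) {$q$};
\node (v) at (0,2.2) {$v$};
\draw (g)--node[below left]{$\bar x$}(p);
\draw (g)--node[below right]{$\bar y$}(q);
\draw (p)--(q);
\draw[dashed] (p)--node[above left]{$x$}(v);
\draw[dashed] (q)--node[above right]{$y$}(v);
\node at (0,-.6) {(R3)};
\end{scope}
\begin{scope}[xshift=6.3cm]
\node (q) at (0,0) {$q$};
\node (v) at (0,1.1) {$X$};
\draw[dashed] (q)--node[right]{$0$}(v);
\node at (0,-.6) {(R4)};
\end{scope}
\begin{scope}[xshift=8.4cm]
\node (g) at (0,0) {$g$};
\node (z) at (-.7,1.1) {$z$};
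\node (q) at (.7,1.1) {$q$};
\node (v) at (0,2.2) {$X$};
\draw (g)--node[below right]{$0$}(q);
\draw[dashed] (g)--node[below left]{$0$}(z);
\draw[dashed] (z)--(q);
\draw[dashed] (z)--node[above left]{$1$}(v);
\draw[dashed] (q)--node[above right]{$1$}(v);
\node at (0,-.6) {(R5)};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{Each rule removes the dashed edges}\label{moves}
\end{figure}

\begin{proof}
The bijections are shown in Figure \ref{moves}. A \emph{leaf} is a vertex
of degree one, and an \emph{ear} is a vertex of degree two which lies in a
triangle. We only ever remove a leaf or ear other than $A$, or a level
boundary edge with its lower triangle. Each removal leaves a complex. Such
a leaf or ear has no child, and a level boundary edge lies in no rhombus.
So the remaining vertices keep their heights and their rising paths from
$A$, and hence their labels and minimal paths. In the other direction,
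attaching a leaf or an ear to a complex gives a complex, since no vertex
becomes interior.

For the first three rules the sides will be untouched, so by Lemma
\ref{irreducible} irreducibility is preserved in both directions.

\smallskip\noindent
\emph{Rule} (R1). The letter $L_{xy}$ is read on a level edge $pq$ of the
top. Remove this edge and its lower triangle $pqg$. The top now runs
through $p,g,q$ and reads $D_xU_y$.

Conversely, in a diagram in $T(w')$ this factor $D_xU_y$ is read along
$p,g,q$, where $p$ and $q$ are children of $g$. We fill this outer corner
of $g$ with a triangle by joining $p$ to $q$, which changes no height. We
must check that the result is a complex. This is clear if $g$ has another
outer corner. If it has none, then $g\ne A$, and the link of $g$ is a path
from $p$ to $q$ through all the neighbours of $g$. One of these is a
parent $f$. Heights change by at most one along an edge, so the path has
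at least five vertices. If it has exactly five then it is $p,p',f,q',q$,
with $p'$ and $q'$ level with $g$. Then $f$ is the only parent of $g$, and
is the foot of the rhombi of both $p$ and $q$. Lemma \ref{labels}(a),(b)
gives $x=y=1$, but there is no letter $L_{11}$. So $g$ has degree at least
six, as required.

\smallskip\noindent
\emph{Rules} (R2) \emph{and} (R3). The factor $U_xD_y$ is read along
$p,v,q$, where $p$ and $q$ are parents of $v$. If $p=q$ then $v$ is a leaf
and $x=y=0$. If $p\ne q$ then the triangle $pvq$ and the outer corner
together surround $v$, so $v$ is an ear. In this case the lower triangle
of $pq$ has labels $\bar x,\bar y$, and $(x,y)\ne(0,0)$, by Lemma
\ref{labels}(b),(d). In either case the only outer corner of $v$ lies
between two steps of the top, so $v$ is on neither side, and removing $v$
changes the word to $w'$.

The inverse attaches a leaf at the given position of the top, or an ear on
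the edge which reads $L_{\bar x\bar y}$. By Lemma \ref{labels}(a),(b) the
resulting word is $w$.

\smallskip\noindent
\emph{Rules} (R4) \emph{and} (R5). Reflection reverses the word and
negates its letters, so it is enough to treat an initial letter $D_x$. It
is read on the edge from $X$ to a parent $q$.

If $q$ is the only parent of $X$, then $x=0$ and the left side ends with
the edge $qX$. The boundary runs through $q,X,q$, so $X$ is a leaf. Remove
it, and let the top begin at $X'=q$.

Suppose that $X$ has two parents. By Lemma \ref{labels}(c), some minimal
path to $X$ ends with the long step from the foot $g$ of its rhombus, and
an edge of label $0$ from a parent would end another one. By Lemma
\ref{irreducible}, the left side therefore ends with the long step, and
$x=1$. The boundary runs through $g,z,X,q$, where $z$ has degree three,
and $z\ne q$ because $X$ is not a leaf. As before $X$ is an ear, and once
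it is removed $z$ is an ear. Remove both, and let the top begin at $X'=g$.
Its first edge is now $gq$, which has label $0$ and so reads $U_0$.

In both cases the left side has lost its last step and the right side is
unchanged. So the conditions of Lemma \ref{irreducible} still hold, and
the new diagram lies in $T(w')$.

The inverse attaches a leaf $X$ at the corner $X'$, or attaches two
successive ears $z$ and $X$ to form a rhombus on the first edge $gq$ of
the top. In the second case $gq$ and $gz$ have label $0$, so $qX$ and $zX$
have label $1$. In both cases the word becomes $w$, and by Lemma
\ref{labels}(c) the only minimal path to the new vertex $X$ is the old
left side followed by the step from $X'$. We take this path as the left
side, and the diagram is irreducible by Lemma \ref{irreducible}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In an irreducible diagram of length zero, $X$ and $Y$ are the same vertex.
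By Lemma \ref{irreducible} this vertex is $A$. So the boundary of $K$ has
no steps and the diagram is empty. The empty diagram is irreducible, and
so $T(\varnothing)$ has one element. By Lemma \ref{reduce} and Proposition
\ref{step}, so does $T(w)$ for every word $w$.
\end{proof}

The proof also constructs the inverse bijection. Rewrite $w$ to the empty
word, and then, starting from a single vertex, attach the pieces in Figure
\ref{moves} in the reverse order. The result does not depend on the
rewriting chosen, because $T(w)$ has only one element.

\begin{example}
The words $U_0$ and $D_0$ give an edge, $L_{00}$ gives a triangle, $U_1$
and $D_1$ give a rhombus, and $L_{01}$ and $L_{10}$ give a triangulated
pentagon. These are dual to the seven diagrams of length one in \cite{W}.
The word in Example \ref{hexagon} gives six triangles around a vertex,
which is dual to a hexagon with six legs.
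\end{example}

Finally we deduce the enumeration of non-positive diagrams.

\begin{cor}
The bijection restricts to a bijection between the non-positive diagrams
with $n$ boundary points and the lattice walks of length $n$ from the
origin to the origin.
\end{cor}
\begin{proof}
We claim that an irreducible diagram has a left side with no steps if and
only if its word is the sequence of steps of a lattice walk from the
origin. If the left side has no steps then the weights $\lambda(X_i)$ form
such a walk. Indeed they are dominant, and by \eqref{letters} a step
$L_{00}$ is taken at a weight $\lambda(g)+U_0$, whose first coordinate is
positive.

Conversely, each rule takes a lattice walk from the origin to another one.
For (R2) and (R4) this is clear. For (R1), if $L_{xy}$ is allowed at a
weight then so is $D_x$. For (R3) and (R5), if $U_1$ is allowed at a
weight then so are $L_{00}$ and $D_0$. A walk from the origin cannot begin
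with $D_0$ or $D_1$. So the rules for an initial letter are never used,
and no step is ever added to the left side. This proves the claim.

The walk ends at $\lambda(Y)$, so closed walks correspond to irreducible
diagrams in which neither side has a step. By Lemma \ref{irreducible}
these are all the non-positive diagrams with $n$ boundary points, with
$A$, $X$ and $Y$ placed between the last marked point and the first.
\end{proof}

\end{document}
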